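# Saturation of the Condensate-Mediated Force between Rydberg Atoms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Second-order perturbation theory predicts that two Rydberg atoms in a Bose-Einstein condensate (BEC) attract through a Yukawa potential with a very large effective charge. We treat this problem to all orders in the electron-condensate coupling, within Gross-Pitaevskii theory, and prove that the charge saturates. The attraction obeys an explicit bound that depends on the impurities only through their radius. Any two impurities that can each bind a condensate atom attain the bound asymptotically, and so interact through a universal potential. This law holds at separations both below and above the healing length, and contains neither the electron mass nor the electron-atom scattering length. For two $^{87}$Rb$(50s)$ atoms, the bound excludes the predicted 17.8 MHz molecular well. We also find the condition under which a well does form.

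---

An impurity in a Bose-Einstein condensate (BEC) deforms the gas around it and becomes a polaron [1]. Overlapping deformations produce a force, which has the Yukawa form at weak coupling [2] and can bind two impurities into a bipolaron [3]. Rydberg atoms are especially strong impurities: a single one can set a whole condensate in motion [4] or capture many atoms within its orbit [5]. Wang, Gacesa, and Côté [6] showed that, to second order, two Rydberg atoms a large distance $R$ apart interact through

$$
U^{(2)}(R)=-\tilde Q^2\,\frac{e^{-R/\xi}}{R},\qquad \tilde Q^2\approx\frac{4\pi\hbar^2\bar a_e^2\rho_Bm_B}{m_e^2}. \tag{1}
$$

Here $m_B$, $a_B$, and $\rho_B$ are the mass, scattering length, and density of the BEC atoms, $\xi=(16\pi\rho_Ba_B)^{-1/2}$ is the healing length, and $\bar a_e$ is an average electron-atom scattering length. The small electron mass $m_e$ makes $\tilde Q$ large, which led to the prediction of ultra-long-range molecules.

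Later work on other impurities went beyond second order. In one dimension, the Gross-Pitaevskii (GP) problem has been solved at strong coupling [7]. In three dimensions, Drescher, Salmhofer, and Enss [8] found numerically that a Yukawa tail persists at all the couplings they studied. Yegovtsev and Gurarie [9] obtained its amplitude for small impurities at unitarity by superposing two polarons, at separations where each barely disturbs the other. Quantum fluctuations add a weak $R^{-7}$ tail far beyond $\xi$ [10]. These results do not determine the force for a deep well with many bound states, or say how large it can be.

In this Letter, we answer both questions within GP theory, for impurities smaller than $\xi$. Impurity $i$ acts on the BEC atoms through a potential $V_i$, which for a Rydberg state $\Psi_e$ is approximately $2\pi\hbar^2A_s|\Psi_e|^2/m_e$, with $A_s$ the electron-atom scattering length [11]. We assume only that $V_i$ is bounded and vanishes beyond a distance $r_0$ from the core, thereby dropping the exponential tail of $\Psi_e$. Its depth, sign, and angular dependence are arbitrary.

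We derive a bound on the attraction, Eq. (11), that holds for all such potentials. We then suppose that each $V_i$ binds a BEC atom, as it does for the states that form Rydberg molecules [12], and prove that

$$
U(R)=-\frac{\hbar^2}{4m_Ba_B}\,\frac{e^{-R/\xi}}{R\,L}\left[1+O(L^{-1/2})\right],\qquad L=\ln\frac{\min(R,\xi)}{r_0}. \tag{2}
$$

This holds as $L\to\infty$ at fixed $V_i$, uniformly in $R/\xi$, and shows that the bound is asymptotically sharp. At finite $\xi/r_0$, we obtain the exact Yukawa amplitude for identical spherical atoms, Eq. (14).

The mechanism has precedents. Bounds independent of the strength of a source go back to Keller and Osserman [13], and saturation is familiar for charged colloids and for adsorbing spheres in near-critical fluids [14]. The logarithmic decrease of the charge of a single source in a massless quartic field is also known [15]. What we add is control of the two-body energy from both sides, including separations at which the two clouds overlap strongly.

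We begin with the energy of the condensate. From here on, lengths are in units of $\xi$ unless $\xi$ appears explicitly, and we take $b=r_0/\xi\le1/4$ and $R>2b$. Write the condensate wave function as $\sqrt{\rho_B}\,u$ with $u=1+\phi$, and set $W=2m_B\xi^2V/\hbar^2$. The grand potential relative to the uniform gas is $E_0\mathcal E_W/8\pi$, where $E_0=\hbar^2/(4m_Ba_B\xi)$ and

$$
\mathcal E_W[\phi]=\int d^3r\left[|\nabla\phi|^2+W(1+\phi)^2+P(\phi)\right],\qquad P(\phi)=\phi^2+\phi^3+\tfrac14\phi^4. \tag{3}
$$

The GP functional describes the dilute limit of the many-body ground state [16], and all our statements refer to it. If $e_1$, $e_2$, and $e_{12}$ are its minima for $W_1$, $W_2$, and $W_1+W_2$, the Born-Oppenheimer potential is

$$
U=\frac{E_0}{8\pi}\,(e_{12}-e_1-e_2). \tag{4}
$$

Expanding Eq. (4) to second order in $W$ gives the potential of Ref. [6].

Replacing $u$ by $|u|$ does not raise the energy, and $P\ge\phi^2/4$ for $u\ge0$, so a minimizer exists with $\phi\in H^1$. By elliptic regularity and the strong maximum principle, $u$ is continuously differentiable and positive, and tends to 1 at infinity. It satisfies

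$$
\nabla^2u=Wu+\tfrac12u(u^2-1). \tag{5}
$$

Outside the impurities this reads $\nabla^2\phi=f(\phi)$, with $f(\phi)=\phi+\frac32\phi^2+\frac12\phi^3$.

We will use a standard comparison principle [17]. Call $v$ a subsolution if it obeys Eq. (5) with $\ge$ wherever $v>0$, and call $w>0$ a supersolution if it obeys Eq. (5) with $\le$. Wherever $v>w$,

$$
\nabla\cdot[w^2\nabla(v/w)]\ge\tfrac12vw(v^2-w^2)>0,
$$

so $v/w$ has no interior maximum above 1. Hence $v\le w$ throughout a region if $v/w\le1$ on its boundary and at infinity. In particular, the positive solution is unique. Multiplying it by $\lambda>0$ gives a supersolution if $\lambda\ge1$ and a subsolution if $\lambda\le1$.

We first bound the deformation of the BEC. Let $y(r)=e^{-r}/r$ and $y_i=y(r_i)$, where $r_i$ is the distance to core $i$. For $\phi=p(r)y(r)$, the exterior equation becomes

$$
p''-2p'=\tfrac32p^2y+\tfrac12p^3y^2, \tag{6}
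$$

so $p(r)$ is the charge seen at distance $r$. Define the decreasing function

$$
q(r)=G(\tau)=\frac1{\sqrt\tau}+\frac{8}{3\tau},\qquad \tau(r)=\ln\frac{1-e^{-2r}}{1-e^{-2b}}. \tag{7}
$$

The derivative $\omega=\tau'=e^{-r}/\sinh r$ obeys $\omega\le y$ and $\omega'=-\omega(\omega+2)$. Therefore

$$
q''-2q'=(G''-G')\,\omega^2-4G'\omega .
$$

Comparing powers of $\tau$ gives $G''-G'\le\frac12G^3$ and $-4G'\le\frac32G^2$. Thus $\Phi=qy$ satisfies $\nabla^2\Phi\le f(\Phi)$. Since $f(x)+f(x')\le f(x+x')$ for $x,x'\ge0$, the function $1+\Phi(r_1)+\Phi(r_2)$ is a supersolution outside both impurities. It diverges on the spheres $r_i=b$, so it exceeds $u$ whatever the potentials inside them.

To bound a depletion, let $\chi=b(4-3e^{-r})y$, for which $\chi(b)\ge1$ and $\nabla^2\chi=\chi-9be^{-2r}/r$. We have $(4-3e^{-r})^2\le3r/b$ for $r\ge b$, because the left side is below 3 at $r=b$ and its slope never exceeds 8. This gives $\nabla^2\chi\le\chi-3\chi^2$. The sum $X=\chi(r_1)+\chi(r_2)$ then obeys $\nabla^2X\le X-\frac32X^2\le-f(-X)$. Hence $1-X$ is a subsolution that is nonpositive on both spheres, and $\phi\ge-X$. Finally, $\tau\le1/(2b)$ implies $q\ge4b$, so $\chi\le\Phi$. Together, these bounds give

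$$
|\phi|\le q(r_1)\,y_1+q(r_2)\,y_2\qquad(r_1,r_2>b). \tag{8}
$$

For a single impurity, the same argument applies with one term.

An attractive impurity nearly reaches this envelope when $\tau$ is large. Suppose that the one-impurity solution satisfies $\phi_i\ge p_0\,y(b)$ on the sphere $r_i=b$, with $p_0>0$. Set $z=z_1+z_2$, where

$$
z_1=\sqrt{\tau+p_0^{-2}},\qquad z_2=\frac32\int_b^r dr'\int_{r'}^\infty dx\,e^{-2(x-r')}y(x)\le\frac34\ln3<1 .
$$

Then $2z_2'-z_2''=\frac32y$. Because $\omega(\omega+2)=1/\sinh^2r\ge y^2$, we also have $2z_1'-z_1''\ge\omega(\omega+4)/(2z_1)\ge y^2/(2z)$. The function $p=1/z$ obeys $p''-2p'\ge(2z'-z'')/z^2$, and so satisfies Eq. (6) with $\ge$. Comparison yields

$$
\frac{1}{1+\sqrt{\tau(r_i)+p_0^{-2}}}\le\frac{\phi_i}{y_i}\le q(r_i). \tag{9}
$$

A bound state supplies a value of $p_0$ that is independent of $\xi$. Let $\varphi>0$ be the ground state of $-\nabla^2+W_i$, with eigenvalue $-k^2$ and maximum value 1. Substitution shows that $\sqrt2\,k\varphi$ is a subsolution in all of space. Therefore $1+\phi_i\ge\beta/b$ at $r_i=b$, where $\beta=\sqrt2\,kb\min_{r_i=b}\varphi$ depends only on $V_i$, $r_0$, and $m_B$. Once $b\le\beta/2$, Eq. (9) holds with $p_0=\beta/2$.

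We now turn to the energy of two impurities. To bound their attraction, we split the exact two-impurity solution $\phi$ into trial functions for the separate impurities, in the spirit of the localization formula for Schrödinger operators [18]. Let $0\le\theta\le1$ have bounded gradient, with $\theta=1$ on impurity 1 and $\theta=0$ on impurity 2. Then

$$
e_1+e_2\le\mathcal E_{W_1}[\theta\phi]+\mathcal E_{W_2}[(1-\theta)\phi].
$$

When we subtract $e_{12}$, the terms containing $W_i$ cancel exactly. With $\eta=\theta(1-\theta)$, the remaining terms are

$$
|\nabla(\theta\phi)|^2+|\nabla((1-\theta)\phi)|^2-|\nabla\phi|^2=2\phi^2|\nabla\theta|^2-2\nabla\phi\cdot\nabla(\eta\phi),
$$

$$
P(\theta\phi)+P((1-\theta)\phi)-P(\phi)=\tfrac12\eta^2\phi^4-2\eta\phi f(\phi).
$$

The last terms of these two lines cancel on integration, because $\nabla^2\phi=f(\phi)$ wherever $\eta\ne0$. Hence

$$
e_1+e_2-e_{12}\le\int d^3r\left[2\phi^2|\nabla\theta|^2+\tfrac12\eta^2\phi^4\right]. \tag{10}
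$$

Choose a radius $s$ with $b<s<R/2$, and a constant $M$ such that $|\phi|\le M(y_1+y_2)$ for $r_1,r_2\ge s$. Define

$$
t=\frac{y_1}{y_1+y_2},\qquad \gamma=\frac{y(s)+y(R-s)}{y(s)-y(R-s)}\le\frac{R}{R-2s},
$$

and take $\theta=\frac12+\gamma(t-\frac12)$, truncated to the interval $[0,1]$. Then $\theta=1$ for $r_1\le s$, $\theta=0$ for $r_2\le s$, and $\eta\le t(1-t)$.

The current $\mathbf J=(y_1+y_2)^2\nabla t=y_2\nabla y_1-y_1\nabla y_2$ has zero divergence, apart from a sink at core 1 and a source at core 2, each of strength $4\pi y(R)$. Integration by parts gives

$$
\int d^3r\,(y_1+y_2)^2|\nabla\theta|^2=\gamma\int d^3r\,\mathbf J\cdot\nabla\theta=4\pi\gamma\,y(R).
$$

For the quartic term, $\eta^2\phi^4\le M^4y_1^2y_2^2$ and $\int y_1^2y_2^2\le e^{-2R}\int r_1^{-2}r_2^{-2}=\pi^3e^{-2R}/R$. Equation (10) becomes

$$
-U(R)\le E_0\,\frac{e^{-R}}{R}\left[\gamma M^2+\frac{\pi^2}{16}M^4e^{-R}\right]. \tag{11}
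$$

By Eq. (8), we may always take $M=q(s)$. With that choice the right side is explicit and independent of $V_1$ and $V_2$. No increase in the coupling can push the attraction beyond it.

For the opposite inequality, we use the superposition of Ref. [9], modified so that neither cloud enters the other impurity. Suppose that $0\le\phi_i\le My_i$ for $r_i\ge s$, where now $b<s\le\min(R/4,1/2)$. Let $\zeta(r)$ vanish for $r\le s$, equal 1 for $r\ge2s$, and be linear in between. Our trial function is $\zeta(r_2)\phi_1+\zeta(r_1)\phi_2$.

The midplane $\Pi$ divides space into halves $H_1$ and $H_2$. In $H_1$ the trial function is $\phi_1+h$, with $h=\zeta(r_1)\phi_2$. When its energy is expanded in $h$, Eq. (5) reduces the linear term to a surface integral on $\Pi$. Treating $H_2$ in the same way and subtracting $e_1+e_2$, we find

$$
\frac{U}{E_0}\le-\mathcal F+\frac{\mathcal R_1+\mathcal R_2}{8\pi},\qquad \mathcal F=\frac1{4\pi}\int_\Pi(\phi_1\partial_n\phi_2-\phi_2\partial_n\phi_1). \tag{12}
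$$

The normal points from impurity 1 to impurity 2, and

$$
\mathcal R_1=\int_{H_1}\left[|\nabla h|^2-|\nabla\phi_2|^2+P(h)-P(\phi_2)+3\phi_1h^2+\tfrac32\phi_1^2h^2+\phi_1h^3\right],
$$

with the labels exchanged for $\mathcal R_2$.

The gradient terms integrate by parts to $\int[\phi_2^2|\nabla\zeta|^2+(1-\zeta^2)\phi_2f(\phi_2)]$ over the ball $r_1\le2s$, in which $\phi_2\le My(R-2s)$. They are therefore at most $CM^2(1+M)^2s\,y(R)^2$, where $C$ denotes a numerical constant. The difference $P(h)-P(\phi_2)$ is nonpositive. In $H_1$ we have $y_2\le\min[y_1,y(R/2)]$ and $\int_{H_1}y_1y_2=\pi e^{-R}$, so the last three terms contribute at most

$$
3M^3\int_{H_1}y_1y_2^2+\tfrac52M^4\int_{H_1}y_1^2y_2^2\le\left(6\pi M^3e^{-R/2}+\tfrac54\pi^3M^4e^{-R}\right)y(R).
$$

Collecting these estimates gives

$$
-\frac{U}{E_0}\ge\mathcal F-CM^2(1+M)^2\left(M+\frac sR\right)e^{-R/2}\,y(R). \tag{13}
$$

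For spherical profiles $\phi_i=p_iy_i$, the surface integral is elementary:

$$
\mathcal F=-\frac R4\int_{R/2}^\infty dr\,(\phi_1\phi_2)'=p_1(R/2)\,p_2(R/2)\,y(R).
$$

We can now prove Eq. (2). Let both impurities have a bound state, and allow $C$ to depend on their values of $\beta$. For large $L$, Eq. (9) applies because $b\le e^{-L}$. Take $s=\min(R,1)/L$ and $M=q(s)$ in both Eq. (11) and Eq. (13). Since $\tau(r)=\ln[\min(r,1)/b]+O(1)$, we have $M=L^{-1/2}+O(L^{-1})$ and $\gamma=1+O(L^{-1})$. The two inequalities become

$$
\mathcal F-CL^{-3/2}y(R)\le-U/E_0\le\left(L^{-1}+CL^{-3/2}\right)y(R).
$$

It remains to evaluate $\mathcal F$ without assuming spherical symmetry. Put $d_i=\phi_i-L^{-1/2}y_i$ and $g(r)=\ln(2+r/R)$. For $r_i\ge R/4$ we have $L-C\le\tau\le L+Cg$, so Eq. (9) gives $|d_i|\le Cgy/L$. The field equation then gives $|\nabla^2d_i|\le Cgy(1+y^2)/L$.

At the center of a ball of radius $\varrho$, any smooth function obeys $|\nabla d|\le C(\varrho^{-1}\sup|d|+\varrho\sup|\nabla^2d|)$, with the suprema taken over the ball [19]. Choosing $\varrho=\min(r_i,1)/2$ yields $|\nabla d_i|\le Cg|y'|/L$ on $\Pi$. Because $\int_{R/2}^\infty dr\,r\,g^2y|y'|\le Cy(R)$ for all $R$, the terms of $\mathcal F$ that contain $d_1$ or $d_2$ are bounded by $CL^{-3/2}y(R)$. The remaining term is spherical and equals $y(R)/L$. The two bounds thus agree to relative order $L^{-1/2}$, which proves Eq. (2).

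The same inequalities fix the Yukawa tail when $\xi/r_0$ is not large. Consider two identical spherical impurities, such as $ns$ atoms, with $\phi_1(b)>0$. By comparison with $u=1$ and the strong maximum principle, this condition holds for every nonzero $V\le0$. The charge $p=\phi_1/y$ is bounded, so Eq. (6) integrates to

$$
-p'(r)=\int_r^\infty dx\,e^{-2(x-r)}\left(\tfrac32p^2y+\tfrac12p^3y^2\right).
$$

Hence $p$ decreases to a limit $A$, with $p(r)=A+O(e^{-r})$, and $A>0$ by Eq. (9). Equation (13) with $s=2b$ gives $-U/E_0\ge[A^2-O(e^{-R/2})]\,y(R)$.

For the reverse bound, let $\epsilon=2\Phi(R/2)=O(e^{-R/2})$ and $u_1=1+\phi_1$. Equation (8) gives $(1-2\epsilon)u_1\le u\le(1+\epsilon)u_1$ on the sphere $r_1=R/2$, and comparison extends this to the interior. For large $R$, it follows that $0\le\phi\le\Lambda\phi_i$ at $r_i=b$, with $1\le\Lambda=1+O(e^{-R/2})$. A second comparison gives $0\le\phi\le\Lambda(\phi_1+\phi_2)$ outside both impurities. We may then use Eq. (11) with $s=R/3$, $M=\Lambda p(R/3)$, and $\gamma=1+O(e^{-R/3})$. In physical units, as $R\to\infty$,

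$$
U(R)=-\frac{\hbar^2A^2}{4m_Ba_B}\,\frac{e^{-R/\xi}}{R}\left[1+O(e^{-R/3\xi})\right],\qquad A\le q(\infty). \tag{14}
$$

A single radial equation therefore determines the effective charge at any coupling. The Born value $A=m_B|\bar a_e|/(m_e\xi)$ returns Eq. (1), and the unitary profile returns the amplitude found in Ref. [9].

As an application, we revisit the example of Ref. [6]: two $^{87}$Rb$(50s)$ atoms in a $^{87}$Rb BEC with $\rho_B=10^{13}$ cm$^{-3}$ and $a_B=10$ a.u. Here $\xi=3.66\times10^4$ a.u. and $E_0=28.3$ kHz in frequency units. The Rydberg potential extends to about 5000 a.u., so we take $b=0.15$, or $r_0\approx5500$ a.u. The numbers below follow by substitution in Eqs. (7) and (11), and need no other information about the potential.

The perturbative value $\tilde Q^2=1.537\times10^{-3}$ a.u. [6] corresponds to $A^2\approx9700$. In contrast, Eq. (11) limits the coefficient of the tail to $q(\infty)^2<8.1$, which is more than a thousand times smaller. At the predicted bond length of $6\times10^4$ a.u., the choice $s=0.6$ gives $q=3.69$ and $\gamma=2.19$, so that $-U<0.18$ MHz. Equation (1) gives an attraction of 33 MHz at this distance, against a dispersion repulsion of 15 MHz.

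The well does not simply move to another distance. With the dispersion coefficients quoted in Ref. [6], the repulsion exceeds $10^4E_0/R^6$ for $R\ge1/2$. For $1/2\le R\le1$ we take $s=0.2$, which gives $q<13.2$ and $\gamma<4.1$. For $R\ge1$ we take $s=0.3$, which gives $q<6.2$ and $\gamma<1.9$. In both ranges, Eq. (11) yields $-U<3000E_0/R^6$. The total ground-state potential is thus positive at every separation beyond $\xi/2$, and the 17.8 MHz well is an artifact of the second-order expansion.

A well does form at lower density. For two binding impurities with a direct repulsion $C_6/R^6$, the total potential is negative somewhere in $R\ge3b$ exactly when $C_6<C_6^*=\sup(-R^6U)$. For $3b\le R\le\sqrt b$, Eq. (11) with $s=5b/4$ gives $-R^6U\le CE_0b^{5/2}$, which is negligible as $b\to0$. For $R\ge\sqrt b$, Eq. (2) applies with $L\ge\frac12\ln(1/b)$ and places the supremum near $R=5$. In physical units,

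$$
C_6^*=\left(\frac5e\right)^5\frac{\hbar^2\xi^5}{4m_Ba_B\ln(\xi/r_0)}\left[1+O\!\left(\frac{1}{\sqrt{\ln(\xi/r_0)}}\right)\right]. \tag{15}
$$

Up to the logarithm, this threshold scales as $\rho_B^{-5/2}a_B^{-7/2}$.

Saturation also changes how the force can be tuned. The perturbative strength $\tilde Q^2$ is proportional to $\rho_B$ and independent of $a_B$. The strength in Eq. (2) is proportional to $1/a_B$ and depends on $\rho_B$ at most logarithmically. For $r_0\ll R\ll\xi$, the Coulomb limit of Ref. [6] is replaced by $-\hbar^2/[4m_Ba_BR\ln(R/r_0)]$. As long as both Rydberg states bind a BEC atom, changing their shape or orientation affects neither the sign nor the leading term at large $L$.

These results have three limitations. First, they omit quantum fluctuations, including the tail of Ref. [10]. Second, like Eq. (1), they describe a fully relaxed condensate around fixed impurity potentials. The relaxation time $4m_B\xi^2/\hbar$ is about 20 ms in the example above, far longer than the $50s$ lifetime, so observing the static force requires longer-lived impurities. Third, Eq. (2) converges only logarithmically, and quantitative estimates at moderate $\xi/r_0$ should use Eqs. (11) and (14).

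In summary, we have extended the BEC-mediated interaction of two Rydberg atoms from second order to arbitrary coupling. The repulsion between condensate atoms limits the effective charge and imposes an explicit bound on the attraction. Every pair of binding impurities approaches this bound at large $L$, with a strength set by $\hbar^2/m_Ba_B$. Because the proofs use only the finite range of the impurity potentials and the existence of a bound state, they also apply to narrow optical wells, whose depth can be varied and whose lifetime would allow the saturation to be tested.
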